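# Exact transfer of Weisfeiler–Leman equivalence: all $(r,S)$-line graphs, a dichotomy, and iterated line graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transfer parameter $\tau_\Phi(k)$ of a graph operation $\Phi$ is the least level of Weisfeiler–Leman equivalence of two graphs that forces level-$k$ equivalence of their images. We determine it for the $(r,S)$-line graphs for all $r$, $S$ and $k$, settling the problems left open by Kunisky and Sawczuk. This follows from a dichotomy for a much larger family of operations on $r$-element vertex sets, which includes token graphs: apart from three explicit degenerate cases, $\tau_\Phi(k)=r(k+1)-1$ for every $k\ge2$. We also prove that the $j$-fold line graph has transfer parameter exactly $(j+1)(k+1)-1$ for $k\ge2$.

## 1. Introduction

Graphs are finite and simple. For $k\ge1$, write $H\equiv_kH'$ if $\hom(G,H)=\hom(G,H')$ for every graph $G$ of treewidth at most $k$. This is equivalence under the $k$-dimensional Weisfeiler–Leman algorithm. The *transfer parameter* $\tau_\Phi(k)$ of a graph operation $\Phi$ is the least $t\ge1$ such that
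$$H\equiv_tH'\ \Longrightarrow\ \Phi(H)\equiv_k\Phi(H')\qquad\text{for all }H,H'.$$

Let $r\ge2$ and $S\subseteq\{0,\dots,r-1\}$. The *$(r,S)$-line graph* of $H$ has the $r$-cliques of $H$ as vertices, two being adjacent when their intersection size lies in $S$. Write $\tau_{r,S}$ for its transfer parameter. The line graph $L$ is the case $(2,\{1\})$.

### Previous results

The best known results are due to Kunisky and Sawczuk [KS, Theorems 1.3 and 1.5].

1. $\tau_L(1)=1$ (see also [Y, Proposition 2]), and $\tau_L(k)=2k+1$ for $k\ge2$.
2. $\tau_{r,S}(1)=r-1$, and $r-1\le\tau_{r,S}(k)\le rk+r-1$ for all $k$.
3. If $1\in S$, $0\notin S$ and $k\ge r$, then $\tau_{r,S}(k)=rk+r-1$.
4. If $1\in S$, $0\notin S$, $2\le k<r$, and $S$ satisfies a further sign condition, then $\tau_{r,S}(k)\ge2r-2$.

They leave open the range $2\le k<r$, where for example they obtain $4\le\tau_{3,\{1\}}(2)\le8$. They also leave open the case $S=\{r-1\}$ with $r\ge3$, where their lower bound is $r-1$ for every $k$.

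### New results

**Theorem 1.** For all $r\ge2$, $S\subseteq\{0,\dots,r-1\}$ and $k\ge1$,
$$\tau_{r,S}(k)=\begin{cases}r-1&\text{if }k=1,\text{ or }S=\varnothing,\text{ or }S=\{0,\dots,r-1\},\\ rk+r-1&\text{otherwise.}\end{cases}$$

The new content is the second line, with no restriction on $S$ or $k$. For instance, $\tau_{3,\{1\}}(2)=8$, and the triangle graph has $\tau_{3,\{2\}}(k)=3k+2$ for all $k\ge2$.

We prove a more general statement. Let $\mathcal P$ be any isomorphism-closed class of $r$-vertex graphs. For $1\le d\le r$, let $\mathcal R_d$ be any set of $d\times d$ zero-one matrices closed under row permutations, column permutations and transposition. Define $\Lambda_{\mathcal P,\mathcal R}(H)$ as follows.

- Its vertices are the $r$-sets $X\subseteq V(H)$ with $H[X]\in\mathcal P$.
- Distinct $X,Y$ with $|X\setminus Y|=d$ are adjacent if their *cross matrix*, the adjacency matrix of $H$ between $X\setminus Y$ and $Y\setminus X$, lies in $\mathcal R_d$.

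Call $\mathcal P$ or $\mathcal R_d$ *full* if it contains all graphs or matrices of its size, and *proper* if it is neither empty nor full.

**Theorem 2 (Dichotomy).** Let $r\ge2$ and $\Phi=\Lambda_{\mathcal P,\mathcal R}$. Consider the conditions:

- (D1) $\mathcal P$ is empty;
- (D2) all $\mathcal R_d$ are empty, or all are full;
- (D3) $\mathcal P$ is full and no $\mathcal R_d$ is proper.

If one of them holds, then $\tau_\Phi(k)\le r-1$ for all $k$. Otherwise
$$\tau_\Phi(k)=r(k+1)-1\qquad\text{for all }k\ge2.$$

Theorem 1 follows from Theorem 2 and item 2 above: take $\mathcal P=\{K_r\}$, and let $\mathcal R_d$ be full if $r-d\in S$ and empty otherwise. Theorem 2 also gives the value $r(k+1)-1$ for:

- token graphs, also called symmetric powers ($\mathcal P$ full, $\mathcal R_1=\{(1)\}$, all other $\mathcal R_d$ empty);
- the token-sliding and token-jumping graphs of independent $r$-sets;
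- the graph on $r$-cliques in which two are adjacent when their union is an $(r+1)$-clique.

Our last result extends the line graph theorem of [KS] to all iterates. Composing that theorem with itself gives only the exponential bound $\tau_{L^j}(k)\le2^j(k+1)-1$.

**Theorem 3.** For every $j\ge1$, we have $\tau_{L^j}(1)=1$, and $\tau_{L^j}(k)=(j+1)(k+1)-1$ for all $k\ge2$.

Hence, for every $k\ge2$ and $j\ge1$, some pair of graphs is separated by $\equiv_k$ after $j$ line graph steps and not after fewer. This answers Yang's question [Y, Section 7] of whether repeating the line graph transformation lets 3-WL (our $\equiv_2$) distinguish additional pairs.

### Method and related work

As in the witness graphs of [KS], we split the vertices of $K_{r(k+1)}$ into $k+1$ groups of size $r$. We do not compute coefficients of a homomorphism expansion. Instead, we route each edge of this complete graph along a long sequence of overlapping $r$-sets, and put a Cai–Fürer–Immerman parity system [CFI] on the result. The main difficulty is that $\Phi(H)$ is an unlabelled graph, which does not display what its vertices are made of. We overcome this by adding generic padding to $H$ (Lemma 9).

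For token graphs, it was known that Weisfeiler–Leman equivalence in high enough dimension forces cospectrality [AIP, BP]. A sharp factor of three, analogous to our case $k=2$, occurs between the Lasserre and Sherali–Adams hierarchies [RS].

## 2. Logic, games and the upper bound

Let $\mathsf C^m$ be first-order logic with counting quantifiers and $m$ variables. In a round of the *bijective $m$-pebble game* on $H,H'$, Spoiler lifts one of $m$ pebble pairs, Duplicator chooses a bijection $f:V(H)\to V(H')$, and Spoiler places the pair on some $v$ and $f(v)$. Duplicator wins if she can always move and the pebbles always define a partial isomorphism.

We use the following standard theorem [Dv, CFI, He].

> For $k\ge1$, $H\equiv_kH'$ holds if and only if $H,H'$ satisfy the same $\mathsf C^{k+1}$-sentences, if and only if Duplicator wins the bijective $(k+1)$-pebble game on them.

In particular, complementing both graphs preserves $\equiv_k$.

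On graphs of bounded order, $\mathsf C^3$ can express any condition on the degree of a vertex, or on the number of common neighbours of two vertices. By induction on the length, it can also express any condition on the number of walks of a given length from a vertex whose last edge satisfies a given $\mathsf C^3$-formula.

Call $\Phi$ *$r$-local* if each vertex $X$ of $\Phi(H)$ has a *support* $\sigma(X)\subseteq V(H)$ of size at most $r$, with the following property. Every isomorphism $f:H[U]\to H'[U']$ induces an isomorphism $f_*$ between the subgraphs of $\Phi(H)$ and $\Phi(H')$ induced by the vertices supported in $U$ and in $U'$. Moreover, $\sigma(f_*X)=f(\sigma(X))$, and $f_*X$ depends only on $f|_{\sigma(X)}$.

Clearly $\Lambda_{\mathcal P,\mathcal R}$ is $r$-local, with $\sigma(X)=X$. The next lemma is a version of the standard bound for interpretations; compare [O, Lemma 1.50] and [KS].

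**Lemma 4.** If $\Phi$ is $r$-local, then $\tau_\Phi(k)\le r(k+1)-1$.

*Proof.* Suppose Duplicator wins the $r(k+1)$-pebble game on $H,H'$. For each pebble of the game on $\Phi(H),\Phi(H')$, she reserves $r$ pebbles to cover its support. She maintains a winning position $f$ on $H,H'$ such that $f_*$ gives the position on $\Phi(H),\Phi(H')$.

When Spoiler lifts a pebble, she lifts its reserved pebbles. For each $j\le r$, the next $j$ rounds of her strategy give a bijection between the injective $j$-tuples of $H$ and those of $H'$, each matched pair extending the position to a winning one.

By locality, this induces a bijection between the pairs $(X,\bar a)$, where $|\sigma(X)|=j$ and $\bar a$ is an ordering of $\sigma(X)$, and the corresponding pairs for $H'$. Forgetting the orderings gives a $j!$-regular bipartite multigraph, which has a perfect matching. She plays the union of these matchings over $j$, and every choice of Spoiler preserves the invariant. ∎

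## 3. A general lower bound construction

Fix $r,k\ge2$, an integer $1\le d\le r$, and an $r$-vertex graph $P$. Put $s=r-d$ and $n=r(k+1)$.

### 3.1 Strips

A *strip* consists of the following data.

- A sequence of $r$-sets $W_0,\dots,W_\ell$, called *windows*. Each arises from its predecessor by replacing $d$ elements with elements not used before. Some four of the windows are pairwise disjoint.
- A graph on $\bigcup_tW_t$.
- A *wire*: a sequence of distinct elements $\xi_0,\dots,\xi_m$, with $m\ge2$, $\xi_0\in W_0$ and $\xi_m\in W_\ell$, whose interior elements avoid $W_0\cup W_\ell$. The pairs $\xi_{a-1}\xi_a$ are called *links*. A link may be an edge or a non-edge.

We require every edge and every link to lie in some $W_{t-1}\cup W_t$.

For $i,i'\in V(P)$, possibly equal, a strip *from $i$ to $i'$* comes with isomorphisms from the graphs induced on $W_0$ and on $W_\ell$ to $P$, sending $\xi_0$ to $i$ and $\xi_m$ to $i'$ respectively.

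Suppose we have a strip from $i$ to $i'$ for all $i,i'$. Take $k+1$ disjoint copies of $P$, called *hubs*, and call their $n$ vertices *terminals*. For each unordered pair $e=uv$ of distinct terminals, take a new copy of the appropriate strip. Glue its end windows onto the hubs of $u$ and $v$, so that its wire runs from $u$ to $v$. The two hubs may coincide. Call the resulting graph $F$ and its vertex set $\Xi$. End windows glued onto the same hub count as one window.

**Lemma 5.** The gluing is injective on each set $W_{t-1}\cup W_t$, and creates no new edge or link inside it.

*Proof.* Call two elements of a strip, possibly equal, *near* if they lie in a common set $W_{t-1}\cup W_t$. Each element occupies an interval of windows. Suppose an element were near both an element of $W_0$ and an element of $W_\ell$. Then the three intervals would cover all the windows, which is impossible because four windows are pairwise disjoint.

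So $W_{t-1}\cup W_t$ meets at most one end window, and if it meets one, none of its elements has an edge or link to the other. In particular, the only edges of $F$ between terminals are those of the hubs, and no link joins two terminals. Non-terminals receive edges and links only from their own strip. The lemma follows. ∎

### 3.2 The parity pair

We define graphs $H_0,H_1$. Call the elements of $\Xi$ *colours*, and fix a terminal $u_0$. For each colour $\xi$, the graph $H_\varepsilon$ has an independent set $V_\xi$ of *vertices of colour $\xi$*. The colours are only bookkeeping: $H_0$ and $H_1$ are uncoloured graphs.

- For a terminal $u$, the set $V_u$ consists of the vectors $(x_e)_{e\ni u}$ over $\mathbb F_2$ with $\sum_{e\ni u}x_e=\varepsilon\,[u=u_0]$. Here $e$ ranges over pairs of terminals. Such a vertex carries the bit $x_e$ on wire $e$.
- For an interior element $\xi$ of wire $e$, the set $V_\xi$ has two vertices, carrying the bits $0$ and $1$ on wire $e$.
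- Every other $V_\xi$ is a single vertex.

Vertices of colours $\xi,\eta$ are adjacent exactly when $\xi\eta\in E(F)$, with one exception. If $\xi\eta$ is a link and the two vertices carry different bits on its wire, then their adjacency is reversed. In that case we say they *violate* the link.

We also allow *padding*. This means adding the same new graph to both $H_0$ and $H_1$, and joining each new vertex to all vertices of some set of colours, the same set in both graphs.

**Lemma 6.** For every padding, $H_0\equiv_{n-2}H_1$.

*Proof.* This is the usual argument for the graphs of [CFI]. Let $\alpha=(\alpha_e)$ be a vector over $\mathbb F_2$ indexed by pairs of terminals. Let $\pi_\alpha$ add $\alpha_e$ to every bit on wire $e$, for all $e$, and fix the vertices that carry no bits. Say that $\alpha$ has *defect* $w$ if
$$\sum_{e\ni u}\alpha_e=[u=u_0]+[u=w]\qquad\text{for all terminals }u.$$
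In that case $\pi_\alpha$ is an isomorphism $H_0-V_w\to H_1-V_w$.

In the $(n-1)$-pebble game, Duplicator maintains a vector $\alpha$ with some defect $w$, such that $V_w$ has no pebble and all pebble pairs agree with $\pi_\alpha$. Initially $\alpha=0$ and $w=u_0$.

After Spoiler lifts a pair, at most $n-2$ pairs remain. So for some terminal $w'\ne w$, there is no pebble on $V_{w'}$ or on the interior colours of wire $ww'$. Let $\alpha'$ be $\alpha$ with coordinate $ww'$ flipped. It has defect $w'$, and $\pi_{\alpha'}$ agrees with $\pi_\alpha$ on the pebbled vertices.

Duplicator plays $\pi_\alpha$ outside $V_w$ and $\pi_{\alpha'}$ on $V_w$. If Spoiler plays in $V_w$, she replaces $(\alpha,w)$ by $(\alpha',w')$. ∎

A *transversal* of $W\subseteq\Xi$ is a set consisting of one vertex of each colour in $W$. It induces $F[W]$ with its violated links flipped. A *solution* is a transversal of $\Xi$ that violates no link.

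In $H_0$, setting all bits to zero gives a solution. The graph $H_1$ has none: in a solution the two ends of each wire carry the same bit, so adding up the terminal equations would give $0=1$.

### 3.3 Detecting a solution

Let $\Phi$ be $r$-local, and assume:

> (O) If two adjacent vertices of $\Phi(H)$ have supports of size $r$, then these supports share at least $s$ vertices.

A *realisation* in $\Phi(H_\varepsilon)$ assigns to each window $W$ a vertex whose support is a transversal of $W$, so that consecutive windows get adjacent vertices.

Consecutive windows share exactly $s$ colours, so by (O) their transversals agree on all shared colours. The windows containing a given colour are connected through consecutive pairs. Therefore the supports in a realisation are the restrictions of a single transversal of $\Xi$. Call such a transversal *realisable*.

**Proposition 7.** Suppose that, for some choice of strips and padding:

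- (a) for each window $W$, a single $\mathsf C^3$-formula $\theta_W$ defines, in both $\Phi(H_0)$ and $\Phi(H_1)$, the set of vertices whose support is a transversal of $W$;
- (b) a transversal of $\Xi$ is realisable if and only if it is a solution.

Then $\Phi(H_0)\not\equiv_k\Phi(H_1)$, and $\tau_\Phi(k)=r(k+1)-1$.

*Proof.* For each strip, define
$$\chi_0(x,y):=(x=y)\wedge\theta_{W_0}(x),\qquad \chi_t(x,y):=\theta_{W_t}(y)\wedge\exists z\,\bigl(\chi_{t-1}(x,z)\wedge z\sim y\bigr).$$
By reusing variables, these can be written in $\mathsf C^3$.

Existentially quantify one variable for each hub. Take the conjunction, over all strips, of $\chi_\ell$ applied to the variables of the strip's two (possibly equal) hubs. Since $k+1\ge3$, this is a $\mathsf C^{k+1}$-sentence. It says that a realisation exists, so by (b) it holds in $\Phi(H_0)$ and fails in $\Phi(H_1)$.

Lemma 6 now gives $\tau_\Phi(k)\ge n-1$, and Lemma 4 gives equality. ∎

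## 4. Iterated line graphs: proof of Theorem 3

The case $k=1$ follows by iterating $\tau_L(1)=1$. Let $k\ge2$, $r=j+1$ and $d=1$.

**Supports.** Put $\sigma(v)=\{v\}$ for $v\in V(H)$, and recursively $\sigma(\{A,B\})=\sigma(A)\cup\sigma(B)$. The following hold in $L^j(H)$, by induction on $j$.

1. If $X\sim Y$, then $|\sigma(Y)\setminus\sigma(X)|\le1$. Indeed, for $X=\{A,B\}$ and $Y=\{A,C\}$, this set lies in $\sigma(C)\setminus\sigma(A)$, and $A\sim C$.
2. Every support has at most $j+1$ vertices and induces a connected subgraph of $H$.
3. The vertices supported in $U\subseteq V(H)$ induce $L^j(H[U])$.
4. We have $\deg X-2=\sum_{v\in\sigma(X)}m_X(v)(\deg v-2)$, for positive integers $m_X(v)$ with sum $2^j$. This follows from $\deg\{A,B\}-2=(\deg A-2)+(\deg B-2)$.

Thus $L^j$ is $r$-local and satisfies (O).

**Strips.** Let $P$ be the path on $r$ vertices. To build a strip from its $i$th vertex to its $i'$th vertex, take two disjoint paths
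$$p_1\cdots p_r\,z_1\cdots z_{i-1}\qquad\text{and}\qquad p'_1\cdots p'_r\,z'_1\cdots z'_{i'-1}.$$
Join them by a path $p_i\,y_1\cdots y_{2r}\,p'_{i'}$, which is the wire. The result is a tree. Slide a window of $r$ consecutive vertices along each of the following paths in turn:
$$p_1\cdots p_r\,z_1\cdots z_{i-1},$$
$$z_{i-1}\cdots z_1\,p_r\cdots p_i\;y_1\cdots y_{2r}\;p'_{i'}\cdots p'_r\,z'_1\cdots z'_{i'-1},$$
$$z'_{i'-1}\cdots z'_1\,p'_r\cdots p'_1.$$
The last window on each path is the first window on the next, and is counted once. Every step introduces a new element. The two end windows and the two halves of $y_1\cdots y_{2r}$ are pairwise disjoint. So this is a strip.

**Condition (b).** Every link is an edge lying in some window, and each window induces a path. If a link is violated, the transversal of that window is disconnected, so it is not a support.

Conversely, a solution induces $F$. Each window then induces a path on $j+1$ vertices, whose $j$-fold line graph is a single vertex with full support. Two consecutive windows together induce a path on $j+2$ vertices, whose $j$-fold line graph is $K_2$. By fact 3, the solution is realisable.

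**Condition (a).** Number the colours $1,\dots,|\Xi|$. For each $a$, add $N^a$ padding vertices adjacent exactly to the vertices of colour $a$. As $N\to\infty$, vertices of colour $a$ have degree $N^a+O(1)$, and padding vertices have degree $O(1)$. By fact 4,
$$\deg X=\sum_am_aN^a+O(1),$$
where the $m_a$ are integers in $[0,2^j]$, and $m_a>0$ exactly when $\sigma(X)$ contains a vertex of colour $a$.

For large $N$, the degree of $X$ therefore determines the set of colours in $\sigma(X)$. Since $|\sigma(X)|\le r$, it determines whether $\sigma(X)$ is a transversal of a given window.

Proposition 7 completes the proof. ∎

## 5. The dichotomy: proof of Theorem 2

### 5.1 Reduction to three cases

Under (D1) or (D2), the graph $\Phi(H)$ is determined by the number of $r$-sets inducing a member of $\mathcal P$. Under (D3), it is determined by $|V(H)|$. Both numbers are determined by the $\mathsf C^r$-theory of $H$, so $\tau_\Phi(k)\le r-1$.

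Assume from now on that none of (D1)–(D3) holds, and let $k\ge2$. Replacing every $\mathcal R_d$ by its complement complements $\Phi(H)$ and does not change $\tau_\Phi$. So we may assume that $\mathcal R_r$ is not full.

Let $d$ be the largest index with $\mathcal R_d\ne\varnothing$, and put $s=r-d$. Then (O) holds, and we are in one of three cases:

- **Case I:** $s\ge1$ and $\mathcal P$ is proper.
- **Case II:** $\mathcal R_d$ is proper, and either $s=0$ or $\mathcal P$ is full.
- **Case III:** $s\ge1$, and both $\mathcal P$ and $\mathcal R_d$ are full.

We verify the hypotheses of Proposition 7 in Cases I and II, and then reduce Case III to Case II.

Fix a matrix $M\in\mathcal R_d$. If $\mathcal R_d$ is proper, choose $M$ to have a *sensitive entry*, meaning one whose flip takes $M$ out of $\mathcal R_d$. When we prescribe $M$ as a cross matrix, we may order the rows and columns so that this entry falls on any pair we wish.

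### 5.2 Sensitive pairs

In this subsection $\mathcal P$ is proper. View it as a set of graphs on $[r]=\{1,\dots,r\}$. Join two members if they differ in one pair of vertices, and let $\mathcal C$ be any connected component of the resulting graph.

A pair of vertices is *sensitive* in $Q\in\mathcal P$ if flipping it takes $Q$ out of $\mathcal P$. Let $\Sigma$ be the graph on $[r]$ whose edges are the pairs that are sensitive in some member of $\mathcal C$.

**Lemma 8.** $\Sigma$ is connected.

*Proof.* Suppose $[r]=A\sqcup B$, with both parts nonempty and no edge of $\Sigma$ between them. Then $\mathcal C$ is closed under flipping pairs between $A$ and $B$.

Let $a\in A$ and $b\in B$, and take any member of $\mathcal C$. For $c\in A\setminus\{a\}$, make $bc$ agree with $ac$. For $c\in B\setminus\{b\}$, make $ac$ agree with $bc$. The result is a member of $\mathcal C$ fixed by the transposition $(a\,b)$. Permutations of $[r]$ permute the components of $\mathcal P$, so $(a\,b)$ preserves $\mathcal C$, and hence preserves $\Sigma$.

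These transpositions generate the symmetric group. Since $\Sigma$ is not complete, it has no edges. Then $\mathcal C$ is closed under all flips, so $\mathcal P$ is full, a contradiction. ∎

Now suppose also that $s\ge1$. Think of an $r$-set as filling *slots* $1,\dots,r$, and call the graph it induces on the slots its *pattern*. A *move* keeps the elements in $s$ slots and puts new elements, with adjacencies of our choice, in the other slots.

Since $1\le s\le r-1$, for any slots $i\ne i'$ there is a move that keeps $i$ and replaces $i'$. Such a move can leave the pattern unchanged, or flip any one pair containing $i'$. Every pair contains a slot other than $i$. Hence:

> (∗) For all $Q,Q'\in\mathcal C$ and $i\in[r]$, some sequence of moves leads from $Q$ to $Q'$ through patterns in $\mathcal C$, always keeps slot $i$, and replaces every other slot at least once.

### 5.3 The strips and condition (b)

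**Case I.** Fix $P\in\mathcal P$, with component $\mathcal C$. Given $i,i'\in[r]$, use Lemma 8 to choose a walk $i=i_0,i_1,\dots,i_m=i'$ in $\Sigma$ with $m\ge5$. For $1\le a\le m$, choose $Q_a\in\mathcal C$ in which $i_{a-1}i_a$ is sensitive. Put $Q_0=Q_{m+1}=P$.

Build the strip in stages $a=0,\dots,m$. Stage $a$ goes from $Q_a$ to $Q_{a+1}$ by (∗), keeping slot $i_a$. Every move is given cross matrix $M$. This does not conflict with the patterns, because the cross matrix concerns pairs of a removed element and a new element, and such a pair lies in no window. Let $\xi_a$ be the element kept throughout stage $a$.

Let $U_a$ be the window at the start of stage $a$, and let $U_{m+1}$ be the last window. Then $U_a\cap U_{a+1}=\{\xi_a\}$. Since $i_a\ne i_{a+1}$, we have $U_a\cap U_b=\varnothing$ for $b\ge a+2$. Therefore:

- $U_0,U_2,U_4,U_6$ are pairwise disjoint;
- $\xi_0,\dots,\xi_m$ is a wire;
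- for $1\le a\le m$, the only link inside $U_a$ is $\xi_{a-1}\xi_a$.

A solution induces $F$, so it is realisable by Lemma 5. If a transversal violates the link $\xi_{a-1}\xi_a$, then on $U_a$ it induces $Q_a$ with exactly one pair flipped, and that pair is sensitive. This graph is not in $\mathcal P$, so the transversal is not realisable. Thus (b) holds.

**Case II.** If $\mathcal P$ is full, let $P$ be edgeless. Otherwise $s=0$, and we let $P$ be any member of $\mathcal P$.

Given $i,i'$, start with $W_0=V(P)$. Take $3r$ steps, each replacing the $d$ oldest elements, with ties broken arbitrarily. Then $W_0,W_r,W_{2r},W_{3r}$ are pairwise disjoint.

Start the wire at $i$. Whenever its current end is removed, extend it to one of the elements introduced in that step. Give each step the cross matrix $M$, with the sensitive entry on the link if that step creates one.

Finally, put a copy of $P$ on every later window, in such a way that the end of the wire plays the role of $i'$ in the last window. This is consistent, because either $P$ is edgeless or the windows are disjoint.

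Again a solution is realisable. If a transversal violates a link, then the corresponding cross matrix is $M$ with exactly its sensitive entry flipped. So the transversal is not realisable, and (b) holds.

### 5.4 Making the colours definable

**Lemma 9.** In Cases I and II, there are arbitrarily large paddings for which condition (a) holds.

*Proof.* **Step 1: the padding.** Fix a finite graph $D$ with the following property: for every $U\subseteq V(D)$ with $|U|\le3r$ and every $U'\subseteq U$, some vertex outside $U$ has exactly $U'$ as its neighbourhood in $U$. A large random graph has this property.

For $g\in V(D)$ and $\xi\in\Xi$, introduce parameters $\omega_g$ and $q_{g\xi}$. For $A\subseteq\Xi$, put
$$\mu(g,A)=\omega_g\prod_{\xi\in A}q_{g\xi}\prod_{\xi\notin A}(1-q_{g\xi}).$$
In Step 2 we fix rational values $\omega_g>0$ and $0<q_{g\xi}<1$. We then take $N$ large, with all $N\mu(g,A)$ integral. Implicit constants may depend on everything except $N$.

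Add $N\mu(g,A)$ padding vertices of *type* $(g,A)$, and call $g$ their *label*. Such a vertex is adjacent to all vertices whose colour lies in $A$, and to all padding vertices whose label is adjacent to $g$ in $D$. The graphs $H_\varepsilon$ now have $O(1)$ coloured vertices and $\Theta(N)$ padding vertices.

Call a vertex set *clean* if its coloured vertices have distinct colours and its padding vertices have distinct labels. We have the following extension property.

> (E) Let $U$ be clean, with $|U|\le2r$. Any extension of $H_\varepsilon[U]$ by $d$ new vertices can be realised by padding vertices in $\Omega(N^d)$ ways, with the enlarged set clean.

Indeed, choose $d$ new labels one after another using the property of $D$. Choose the sets $A$ to give the required adjacencies to the coloured vertices of $U$. Then any vertices of these $d$ types will do.

**Step 2: counting common neighbours.** Let $XY$ be an edge of $\Phi(H_\varepsilon)$, and let $\lambda(X,Y)$ be the number of common neighbours of $X$ and $Y$.

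A common neighbour shares at least $s$ vertices with each of $X$ and $Y$. So, apart from $O(N^{d-1})$ exceptions, the common neighbours have the form $T\cup\{z_1,\dots,z_d\}$, where $T$ is an $s$-subset of $X\cap Y$ and the $z_a$ are padding vertices outside $X\cup Y$.

Let $\nu((g_1,A_1),\dots,(g_d,A_d))$ be the number of sets $T$ that give a common neighbour when the $z_a$ are distinct vertices of these types. Then
$$\lambda(X,Y)=N^df_{X,Y}(\omega,q)+O(N^{d-1}),\tag{1}$$
where $f_{X,Y}$ is the polynomial
$$f_{X,Y}=\frac1{d!}\sum_{(g_1,A_1),\dots,(g_d,A_d)}\nu\bigl((g_1,A_1),\dots,(g_d,A_d)\bigr)\prod_{a=1}^d\mu(g_a,A_a).$$

This polynomial depends only on the graph induced on $X\cup Y$, with $X$ and $Y$ marked, and on the colours and labels of its vertices. It therefore belongs to a finite family of polynomials that does not depend on $N$, on $\varepsilon$, or on the parameter values.

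Choose the rational parameter values so that distinct polynomials in this family take distinct values. By (1), for large $N$ the number $\lambda(X,Y)$ determines the polynomial $f_{X,Y}$.

Call $XY$ a *$\xi$-edge* if $f_{X,Y}$ involves some variable $q_{g\xi}$. For large $N$ this is a condition on $\lambda(X,Y)$, so a single $\mathsf C^3$-formula defines it in both graphs. We need two facts about $\xi$-edges.

**(i)** *If $XY$ is a $\xi$-edge, then $X\cup Y$ contains a vertex of colour $\xi$.*

Otherwise $\nu$ does not depend on whether $\xi\in A_a$, for any $a$. The variables $q_{g\xi}$ then disappear from the sum, because $q+(1-q)=1$.

**(ii)** *Let $XY$ be an edge such that $X\cup Y$ is clean and $T=X\cap Y$ has size $s$. Let $x\in X$ have colour $\xi$. Suppose some extension of $H_\varepsilon[X\cup Y]$ by $z_1,\dots,z_d$ makes $T\cup\{z_1,\dots,z_d\}$ a common neighbour, and flipping the pair $xz_1$ destroys this. Then $XY$ is a $\xi$-edge.*

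To see this, realise the extension by (E), with distinct labels $g_1,\dots,g_d$. The coefficient of $\omega_{g_1}\cdots\omega_{g_d}$ in $f_{X,Y}$ is a polynomial in $q$. For any $A_1,\dots,A_d$, its value at the point $q_{g_a\eta}=[\eta\in A_a]$ is $\nu((g_1,A_1),\dots,(g_d,A_d))$. By cleanness, toggling $\xi$ in $A_1$ flips only the pair $xz_1$. For our extension, this changes $\nu$ from $1$ to $0$. So the coefficient involves $q_{g_1\xi}$.

**Step 3: reaching a $\xi$-edge.** Let $X$ be a clean vertex of $\Phi(H_\varepsilon)$ containing a vertex $x$ of colour $\xi$. We claim that there are $\Omega(N^{db})$ walks of some length $b$ from $X$ whose last edge is a $\xi$-edge. Here $1\le b\le b_0$, and $b_0$ depends only on $r$.

*Suppose $\mathcal R_d$ is proper.* Choose an $s$-set $T\subseteq X\setminus\{x\}$. By (E), there are $\Omega(N^d)$ sets $Y$ such that:

- $X\cap Y=T$ and $X\cup Y$ is clean;
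- $Y$ is a *copy of $X$ over $T$*, meaning that the two induced graphs are isomorphic by a map fixing $T$ pointwise;
- the cross matrix of $X$ and $Y$ is $M$.

Each such $Y$ is a neighbour of $X$. Extend $X\cup Y$ by a third copy of $X$ over $T$, with cross matrix $M$ to both $X$ and $Y$, and with the sensitive entry on $xz_1$. By (ii), $XY$ is a $\xi$-edge. So $b=1$ works.

*Suppose $\mathcal R_d$ is full.* Then we are in Case I. Put $X$ into slots, and let $\mathcal C$ be the component of its pattern. By Lemma 8, some $Q\in\mathcal C$ has a sensitive pair containing the slot of $x$.

Follow a fixed sequence of moves from (∗) that leads to $Q$ and keeps $x$. By (E), each move can be made in $\Omega(N^d)$ ways through clean sets. Each move is an edge of $\Phi(H_\varepsilon)$, because $\mathcal R_d$ is full. We arrive at a set $X'$ in which some pair $xy$ is sensitive.

Choose an $s$-set $T\subseteq X'$ with $x\in T$ and $y\notin T$. Take one more step, in $\Omega(N^d)$ ways, to a copy $Y'$ of $X'$ over $T$ with $X'\cup Y'$ clean. Extend $X'\cup Y'$ by a third copy over $T$, in which $z_1$ plays the role of $y$. This copy is a common neighbour, and flipping $xz_1$ takes it out of $\mathcal P$. By (ii), $X'Y'$ is a $\xi$-edge.

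There are only finitely many patterns, so the length is bounded in terms of $r$. This proves the claim.

**Step 4: the formulas.** Suppose a vertex $X$ of $\Phi(H_\varepsilon)$ contains no vertex of colour $\xi$. By (i), a walk from $X$ that ends in a $\xi$-edge must bring in a coloured vertex at some step. Every step has $O(N^d)$ choices, and a step that brings in a coloured vertex has only $O(N^{d-1})$. So there are $O(N^{db-1})$ such walks of length $b$.

Let $\rho_\xi(X)$ be the $\mathsf C^3$-formula saying:

> For some $1\le b\le b_0$, at least $N^{db-1/2}$ walks of length $b$ from $X$ end in a $\xi$-edge.

For large $N$, this formula fails whenever $X$ has no vertex of colour $\xi$. By Step 3, it holds whenever $X$ is clean and has such a vertex.

Put $\theta_W=\bigwedge_{\xi\in W}\rho_\xi$. A vertex of $\Phi(H_\varepsilon)$ that is a transversal of $W$ is clean, so it satisfies $\theta_W$. Conversely, an $r$-set satisfying $\theta_W$ contains all $r$ colours of $W$, so it is a transversal of $W$. ∎

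Proposition 7 now proves Theorem 2 in Cases I and II. The witnesses $H_0,H_1$ have equal order, and this order can be made arbitrarily large.

### 5.5 Case III

Since (D3) fails, $\mathcal R_{d'}$ is proper for some $d'<d$. Let $\Phi'$ be the operation obtained by keeping $\mathcal P$ and $\mathcal R_{d'}$, and making all the other matrix families empty. It falls under Case II. So there are graphs $H_0\equiv_{n-2}H_1$, of arbitrarily large common order $h$, with $\Phi'(H_0)\not\equiv_k\Phi'(H_1)$.

Because $\mathcal P$ and $\mathcal R_d$ are full, the ends of an edge $XY$ of $\Phi(H_\varepsilon)$ have
$$\binom{|X\cap Y|}{s}\frac{h^d}{d!}+O_r(h^{d-1})$$
common neighbours, by the same count as in Step 2. We have $|X\cap Y|\ge s\ge1$, and $\binom ts$ is strictly increasing for $t\ge s$. So for large $h$, the number of common neighbours determines $|X\cap Y|$.

The edges of $\Phi'(H_\varepsilon)$ are exactly the edges of $\Phi(H_\varepsilon)$ with $|X\cap Y|=r-d'$. They are therefore defined in both graphs by a single $\mathsf C^3$-formula. Substitute this formula for the edge relation in a $\mathsf C^{k+1}$-sentence separating $\Phi'(H_0)$ from $\Phi'(H_1)$. Since $k+1\ge3$, the result is a $\mathsf C^{k+1}$-sentence separating $\Phi(H_0)$ from $\Phi(H_1)$.

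Thus $\tau_\Phi(k)\ge n-1$, and Lemma 4 gives equality. This completes the proof of Theorem 2, and hence of Theorem 1. ∎
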